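\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{A short proof of the normal form for conullity two metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Hook found a normal form, valid on an open dense set, for complete locally irreducible metrics of conullity two whose scalar curvature is constant along nullity geodesics. We give a short proof in which the coordinates arise as primitives of closed one-forms. The same coordinates also shorten the proof of his theorem that the fundamental group is trivial or infinite cyclic.
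\end{abstract}
\maketitle

Let $(M^{n+2},g)$ be a connected Riemannian manifold with $n\geq1$, and let
\[
\Gamma_p=\{T\in T_pM: R(T,X)Y=0\text{ for all }X,Y\in T_pM\}
\]
be its nullity space at $p$. One says that $M$ has \emph{conullity two} if $\dim\Gamma_p=n$ at every point. Geodesics tangent to $\Gamma$ are called \emph{nullity geodesics}. We call $M$ \emph{locally irreducible} if none of its nonempty open subsets is a Riemannian product.

Brooks \cite{Br} studied the complete examples of dimension three with constant scalar curvature. Van Hook \cite{VH} treated all dimensions and required only that $\scal$ be constant along nullity geodesics. His description is built from the \emph{splitting tensor}
\[
C_TX=-(\nabla_XT)^{\Gamma^\perp},\qquad T\in\Gamma,\quad X\in\Gamma^\perp.
\]
The open set $M_C$ where $C\neq0$ carries a foliation $\F$ by flat totally geodesic hypersurfaces. The curves orthogonal to $\F$ have higher curvatures $a_1=|C|,a_2,\dots,a_n$, and $M_F\subset M_C$ is the open set where none of these vanishes, see Definition \ref{def:MF}. Our purpose is to give a simpler proof of the main theorem of \cite{VH}:

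\begin{main}\label{thm:metric}
Let $M^{n+2}$ be complete, simply connected and of conullity two, with $\scal$ constant along nullity geodesics. Let $V$ be a component of $M_F$ and $p\in V$. Then there is a diffeomorphism
\[
(x,u,v_1,\dots,v_n)\colon V\to(c_1,c_2)\times\R^{n+1},
\]
sending $p$ to the origin, such that
\begin{equation}\label{eq:star}
g=\eta(x,u)^2dx^2+\sum_{j=0}^n\Big(dv_j+\big(v_{j-1}f_j(x)-v_{j+1}f_{j+1}(x)\big)\,dx\Big)^2\tag{$\star$}
\end{equation}
with smooth positive functions $\eta,f_1,\dots,f_n$. Here $v_0=u$, while $v_{-1}$, $v_{n+1}$, $f_0$ and $f_{n+1}$ are zero. Moreover:
\begin{enumerate}[label=(\alph*)]
\item The leaves of $\F$ in $V$ are the level sets of $x$. The curve $\gamma(x)=(x,0,\dots,0)$ has unit speed and is orthogonal to them, $f_i=a_i\circ\gamma$, and
\[
\eta_{uu}+\tfrac12\scal\cdot\eta=0,\qquad\eta(x,0)=1,\qquad\eta_u(x,0)=-k_\gamma(x),
\]
where $k_\gamma=\ip{\nabla_{\gamma'}\gamma'}{\partial_u}$ is the geodesic curvature of $\gamma$.
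\item The functions $\eta$ and $f_i$ are isometry invariants of $(M,p)$, up to replacing $x$ by $-x$ and $u$ by $-u$.
\item If $M$ is locally irreducible, then $M_F$ is dense in $M$.
\end{enumerate}
\end{main}

The method also applies to the topological result of \cite{VH}:

\begin{main}\label{thm:pi1}
Let $M$ be complete, locally irreducible and of conullity two, with $\scal$ constant along nullity geodesics. Then $\pi_1(M)$ is trivial or isomorphic to $\Z$.
\end{main}

The remaining theorem of \cite{VH} constructs examples with a non-smooth foliation. It is independent of these two, and we do not discuss it.

The proof of Theorem \ref{thm:metric} in \cite{VH} writes down candidate coordinates, by exponentiating the Frenet frame of $\gamma$, and then verifies them. An induction on curvature identities shows that the frame is parallel along the leaves. A Jacobi field computation gives the metric. Finally, an argument from \cite{Br}, which uses a Lipschitz extension of $\F$, shows that $\gamma$ meets each leaf exactly once.

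We obtain the coordinates by integration instead. The conormal form of $\F$ of length $|C|$ is closed. The induced connection on $T\F$ is flat, and its parallel sections are gradients. The resulting primitives $s$ and $y=(y_0,\dots,y_n)$ are global coordinates on each component of $M_C$, and in them
\[
g=h\big(s,\ip{y}{E(s)}\big)^2ds^2+|dy|^2
\]
for a curve $E$ in the unit sphere of $\R^{n+1}$. The set $M_F$ is read off from this one curve, and \eqref{eq:star} is the result of expanding $y$ in its Frenet frame. For Theorem \ref{thm:pi1}, a single limiting argument replaces the use in \cite{VH} of souls, flat strips and iterated derivatives of the $a_i$.

Several ingredients come from earlier work, although we prove them again. Lemma \ref{lem:nilpotent} is standard, see \cite{FZ,GG}. The adapted frame and the Jacobi equation for $1/|C|$ are those of \cite{Br,VH}, see also \cite{GG}. The signed distance argument in Section \ref{sec:MC} and the non-crossing argument in Lemma \ref{lem:extend} are due to Brooks. Metrics of the shape displayed above go back to Szab\'o \cite{Sz}, and the rotation relating them to \eqref{eq:star} appears in \cite{KTV}. In \cite{Br,VH} this rotation serves to test \eqref{eq:star} for completeness; we run it in the opposite direction. Our product decomposition is in the spirit of \cite{BH}, whose theorem does not apply directly because $M_C$ need not be complete.

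Section \ref{sec:prelim} contains the structure equations and Section \ref{sec:MC} the construction of $s$ and $y$. Theorem \ref{thm:metric} is proved in Section \ref{sec:proof} and Theorem \ref{thm:pi1} in Section \ref{sec:pi1}.

\section{Preliminaries}\label{sec:prelim}

From now on $M$ is complete and of conullity two, and $\scal$ is constant along nullity geodesics. We write $\Delta=\Gamma^\perp$, $K=\frac12\scal$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The curvature tensor vanishes whenever one of its arguments lies in $\Gamma$. Hence $K$ is the sectional curvature of $\Delta$ and is nowhere zero. The Ricci operator is $K$ times the projection onto $\Delta$, so $\Delta$ and $\Gamma$ are smooth.

\begin{lem}\label{lem:nilpotent}
The distribution $\Gamma$ is totally geodesic, each $C_T$ is nilpotent, and the linear map $T\mapsto C_T$ has rank at most one.
\end{lem}

\begin{proof}
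Let $S,T$ be sections of $\Gamma$ and let $X,Y$ be a local orthonormal frame of $\Delta$. In the Bianchi identity
\[
(\nabla_SR)(X,Y)T+(\nabla_XR)(Y,S)T+(\nabla_YR)(S,X)T=0,
\]
the last two terms vanish and the first is $-R(X,Y)\nabla_ST$. Thus $\nabla_ST\in\Gamma$. The Bianchi identity also gives
\begin{align*}
0=T(K)&=\ip{(\nabla_TR)(X,Y)Y}{X}\\
&=\ip{R(Y,\nabla_XT)Y+R(\nabla_YT,X)Y}{X}=K\tr C_T,
\end{align*}
so $\tr C_T=0$ for all $T$. Since $[T,X]^\Delta=\nabla_TX+C_TX$, the $\Delta$-component of $R(T,X)T=0$ is the Riccati equation $\nabla_T(C_T)=C_T^2+C_{\nabla_TT}$. Taking traces gives $\tr C_T^2=0$, so $C_T$ is nilpotent. Finally, a linear space of nilpotent endomorphisms of a plane has dimension at most one, because it meets the three-dimensional space of symmetric endomorphisms only in $0$.
\end{proof}

Put $a=|C|$, a continuous function on $M$, and $M_C=\{a>0\}$. By the lemma, near each point of $M_C$ there are a smooth orthonormal frame $e_1,e_2$ of $\Delta$ and a unit section $T_1$ of $\Gamma$ such that
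\begin{equation}\label{eq:C}
(\nabla_XS)^\Delta=-a\,\ip{S}{T_1}\ip{X}{e_2}\,e_1
\end{equation}
for all $X\in TM$ and all sections $S$ of $\Gamma$. The fields $e_1,e_2$ are unique up to sign, and they determine $T_1$.

\begin{defn}\label{def:MF}
Set $T_0=e_1$ and $a_1=a$. For $1\le i<n$, where $T_0,\dots,T_i$ have been defined, let $a_{i+1}$ be the length of the component of $\nabla_{e_2}T_i$ orthogonal to $e_2,T_0,\dots,T_i$. Where $a_{i+1}\neq0$, let $T_{i+1}$ be the unit vector in the direction of this component. Then $M_F\subset M_C$ is the open set on which $a_1,\dots,a_n$ are all defined and nonzero.
\end{defn}

Let $\theta_1,\theta_2$ be the one-forms dual to $e_1,e_2$, and on $M_C$ put
\[
D=e_2^\perp,\qquad\tau=a\,\theta_2,\qquad h=1/a,\qquad\omega=\ip{\nabla e_2}{e_1}.
\]
Equation \eqref{eq:C} gives the $\Gamma$-components of $\nabla e_1$ and $\nabla e_2$, so that
\begin{equation}\label{eq:frame}
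\nabla e_2=\omega\otimes e_1,\qquad\nabla e_1=-\omega\otimes e_2+\tau\otimes T_1.
\end{equation}

\begin{prop}\label{prop:structure}
The form $\tau$ is closed, and $\omega=-w\tau$ for a function $w$. On vectors in $D$ we have
\begin{equation}\label{eq:linear}
dh=w\,\theta_1,\qquad dw=-Kh\,\theta_1.
\end{equation}
\end{prop}

\begin{proof}
We use $R(\cdot,\cdot)Z=d^\nabla\nabla Z$, where $d^\nabla(\alpha\otimes Z)=d\alpha\otimes Z-\alpha\wedge\nabla Z$. By \eqref{eq:frame},
\[
K\,\theta_1\wedge\theta_2\otimes e_1=R(\cdot,\cdot)e_2=d\omega\otimes e_1-(\omega\wedge\tau)\otimes T_1,
\]
and in the same way $0=\ip{R(\cdot,\cdot)e_1}{T_1}=d\tau$. Thus $\tau$ is closed, $\omega=-w\tau$ and $d\omega=K\theta_1\wedge\theta_2$. Also $d\theta_2=\omega\wedge\theta_1$ by \eqref{eq:frame}. Substituting $\theta_2=h\tau$ and $\omega=-w\tau$ in the last two equations gives
\[
(dw+Kh\,\theta_1)\wedge\tau=0,\qquad(dh-w\,\theta_1)\wedge\tau=0,
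\]
which is \eqref{eq:linear}.
\end{proof}

\subsection{The foliation}
Since $\tau$ is closed, $D=\ker\tau$ is tangent to a foliation $\F$ of $M_C$. Both $\tau$ and $\omega$ vanish on $D$, so by \eqref{eq:frame} the fields $e_1$ and $e_2$ are parallel along the leaves. In particular the leaves are totally geodesic.

\begin{prop}\label{prop:complete}
A geodesic tangent to $D$ at a point of $M_C$ stays in $M_C$, and tangent to $D$, for all time. If $M_C\neq\emptyset$, then $K<0$ on $M$, and hence $\sec\leq0$.
\end{prop}

\begin{proof}
As long as the geodesic $c$ remains in $M_C$, it lies in a leaf and $\lambda=\theta_1(c')$ is constant. By \eqref{eq:linear}, $h$ satisfies $h''=-\lambda^2Kh$ along $c$. This equation is linear, and its coefficient is smooth on all of $\R$. So $h=1/a$ is bounded on bounded intervals, and $c$ never reaches the set $\{a=0\}$.

Now take $c'(0)=e_1$. A positive function on $\R$ cannot be strictly concave, so $K<0$ somewhere. Since $K$ has no zeros, $K<0$ everywhere.
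\end{proof}

\section{Coordinates on $M_C$}\label{sec:MC}

In this section $M$ is simply connected and $M_C\neq\emptyset$, so $M$ is a Hadamard manifold. We will use the following classical fact \cite[\S3]{BO}: the normal exponential map of a closed, connected, totally geodesic hypersurface $L$ in a Hadamard manifold is a diffeomorphism. Thus the signed distance to $L$ is smooth, and its gradient lines are the complete geodesics which meet $L$ orthogonally.

\begin{prop}\label{prop:chart}
Let $W$ be a component of $M_C$ and $p\in W$. The fields $e_1,e_2$ can be chosen globally on $W$, and there are an open interval $I$ and a diffeomorphism $(s,y)\colon W\to I\times\R^{n+1}$, sending $p$ to $(0,0)$, such that
\begin{equation}\label{eq:model}
\tau=ds,\qquad g=h^2ds^2+|dy|^2.
\end{equation}
If sections $Z$ of $D$ are regarded as $\R^{n+1}$-valued functions by means of the frame $\partial/\partial y_j$, then:
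\begin{enumerate}[label=(\alph*)]
\item $\nabla Z=dZ-\ip{Z}{e_1}\,\omega\otimes e_2$;
\item $e_1=E(s)$ and $T_1=E'(s)$ for a smooth curve $E\colon I\to S^n$;
\item $h=h(s,u)$ depends only on $s$ and $u=\ip{y}{E(s)}$, and it satisfies $h_u=w$ and $h_{uu}=-Kh>0$.
\end{enumerate}
\end{prop}

\begin{proof}
We first work on the universal cover $\pi\colon\widetilde W\to W$, where $e_1,e_2$ are globally defined and $\tau=ds$ for a function $s$. Let $\nabla^D$ be the metric connection induced on the bundle $D$. By \eqref{eq:frame},
\begin{equation}\label{eq:gauss}
\nabla Z=\nabla^DZ-\ip{Z}{e_1}\,\omega\otimes e_2
\end{equation}
for sections $Z$ of $D$. Apply $d^\nabla$ and take $D$-components. The left side gives zero, since $R(\cdot,\cdot)Z$ is a multiple of $e_2$. The last term gives $\ip{Z}{e_1}\,\omega\wedge\omega\otimes e_1=0$. Hence $\nabla^D$ is flat, and $D$ has a $\nabla^D$-parallel orthonormal frame $Y_0,\dots,Y_n$ on $\widetilde W$. By \eqref{eq:gauss}, $\nabla Y_j$ is a multiple of $\theta_2\otimes e_2$, which is symmetric. Therefore $Y_j=\grad y_j$ for functions $y_j$, and \eqref{eq:model} holds on $\widetilde W$. We normalize $s$ and $y$ to vanish at a point over $p$.

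Next we show that $(s,y)$ is a global chart on $\widetilde W$. The $Y_j$ are parallel along the leaves, so for $b\in\R^{n+1}$ the integral curves of $\sum b_jY_j$ are geodesics tangent to $D$. They are complete by Proposition \ref{prop:complete}. The time-one flow $\Phi_b$ of this field preserves $s$ and translates $y$ by $b$. Hence, if $N=y^{-1}(0)$, the map
\[
N\times\R^{n+1}\to\widetilde W,\qquad(z,b)\mapsto\Phi_b(z),
\]
is a diffeomorphism, with inverse $q\mapsto(\Phi_{-y(q)}(q),y(q))$. In particular $N$ is a connected one-manifold. It is tangent to $e_2$ and $ds(e_2)>0$, so $s$ maps it diffeomorphically onto an open interval $I$. Thus $(s,y)$ identifies $\widetilde W$ with $I\times\R^{n+1}$, and $Y_j=\partial/\partial y_j$.

To see that $\pi$ has one sheet, note that $\pi(0,y)=\exp_p(\sum y_jY_j)$. As $\exp_p$ is a diffeomorphism, $\pi$ maps $\{s=0\}$ bijectively onto the closed totally geodesic hypersurface $L=\exp_p(D_p)$, which is a leaf. Let $\rho$ be the signed distance to $L$. If $\grad\rho$ were tangent to $D$ at a point of $W$, the gradient line through that point would be tangent to $D$ for all time by Proposition \ref{prop:complete}. But this line meets $L$ orthogonally. So $\partial_s(\rho\circ\pi)=h\,e_2(\rho)$ is nowhere zero, and $\rho\circ\pi$ vanishes only on $\{s=0\}$. Hence $p$ has a single preimage and $\widetilde W=W$.

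Now (a) is \eqref{eq:gauss}, and \eqref{eq:frame} becomes $de_1=ds\otimes T_1$, which is (b). On each leaf $\theta_1=du$, so (c) follows from \eqref{eq:linear}.
\end{proof}

\section{Proof of Theorem \ref{thm:metric}}\label{sec:proof}

\begin{proof}
Let $W$ be a component of $M_C$, with the coordinates of Proposition \ref{prop:chart}. Since $e_2=h^{-1}\partial_s$, a section $Z=Z(s)$ of $D$ satisfies $\nabla_{e_2}Z=Z'/h$ up to a multiple of $e_2$. As $T_0=E$ and $T_1=E'$, the recursion in Definition \ref{def:MF} is therefore the Gram--Schmidt process applied to $E,E',\dots,E^{(n)}$. Hence
\begin{equation}\label{eq:MF}
M_F\cap W=I_F\times\R^{n+1},\qquad I_F=\{s\in I:\det(E,E',\dots,E^{(n)})\neq0\}.
\end{equation}
Over $I_F$ the $T_j$ depend only on $s$ and form the Frenet frame of $E$:
\[
T_j'=-k_jT_{j-1}+k_{j+1}T_{j+1}\quad(0\leq j\leq n),\qquad a_j=k_j/h\quad(1\le j\le n).
\]
Here $k_1,\dots,k_n$ are positive functions of $s$, and $k_0=k_{n+1}=0$.

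Now let $W$ contain $V$, and center the coordinates at $p$. By \eqref{eq:MF}, $V=J\times\R^{n+1}$ for a component $J$ of $I_F$. Define $x,v_0,\dots,v_n$ by
\[
x=\int_0^sh(\sigma,0)\,d\sigma,\qquad y=\sum_{j=0}^nv_jT_j(s).
\]
These are global coordinates on $V$ with range $(c_1,c_2)\times\R^{n+1}$, and $v_0=\ip{y}{E(s)}=u$. The Frenet equations give
\[
dy=\sum_{j=0}^n\Big(dv_j+(v_{j-1}k_j-v_{j+1}k_{j+1})\,ds\Big)T_j.
\]
The $T_j$ are orthonormal, so \eqref{eq:model} becomes \eqref{eq:star} with
\[
f_j(x)=\frac{k_j(s)}{h(s,0)},\qquad\eta(x,u)=\frac{h(s,u)}{h(s,0)}.
\]

The leaves are the level sets of $s$, hence of $x$. The curve $\gamma$ is $\{y=0\}$, so $\gamma'=e_2$ and $f_j=a_j\circ\gamma$. Also $\partial_u=e_1$, so $k_\gamma=\omega(e_2)=-h_u/h$ along $\gamma$. Together with $h_{uu}=-Kh$, this proves (a).

The point with coordinates $(x,v_0,\dots,v_n)$ is $\exp_{\gamma(x)}(\sum v_jT_j)$, and there $\eta=f_1(x)/a$. So the only choices involved in $\eta$ and the $f_j$ are $p$ and the signs of $e_1$ and $e_2$. Changing these signs reverses $u$ and $x$ respectively, which proves (b).

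For (c), suppose that a nonempty open set $U$ misses $M_F$. If $U$ misses $M_C$, then $\Gamma$ is parallel on $U$. Otherwise $U$ meets some component $W$ of $M_C$, and by \eqref{eq:MF} the vectors $E,\dots,E^{(n)}$ are dependent throughout an interval. Let $m\leq n$ be the least integer such that $E,\dots,E^{(m)}$ are dependent throughout some open interval. On a subinterval $E,\dots,E^{(m-1)}$ are independent, and their span is constant because it contains their derivatives. A constant vector $Z\neq0$ orthogonal to this span is a parallel field over the subinterval, by Proposition \ref{prop:chart}(a). In both cases the local de Rham theorem shows that $M$ is not locally irreducible.
\end{proof}

\section{The fundamental group}\label{sec:pi1}

Let $M$ now denote the universal cover of the manifold in Theorem \ref{thm:pi1}, and let $G$ be the deck group. By Theorem \ref{thm:metric}(c), $M_F$ and $M_C$ are dense. So $M$ is a Hadamard manifold, and $G$ is torsion free by Cartan's fixed point theorem. As in \cite{VH}, we let $G$ act on a line by integrating $a$ across the leaves.

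\begin{lem}\label{lem:extend}
The distribution $D$ extends continuously to $M$. A geodesic tangent to the extension at one point is tangent to it everywhere.
\end{lem}

\begin{proof}
By compactness of the Grassmannian, it suffices to rule out sequences $p_k,q_k\to p$ in $M_C$ with $D_{p_k}\to H$ and $D_{q_k}\to H'\neq H$. Choose $v\in H'\setminus H$ and $v_k\in D_{q_k}$ with $v_k\to v$. The geodesic $\exp_p(tv)$ crosses $\exp_p(H)$ transversally at $p$. Transversal intersections are stable, so for large $k$ the geodesic $\exp_{q_k}(tv_k)$ crosses the leaf $\exp_{p_k}(D_{p_k})$ transversally. This contradicts Proposition \ref{prop:complete}. The second claim follows from that proposition by taking limits.
\end{proof}

Since $M$ is simply connected, we can choose $e_2$ to be a continuous unit normal of $D$ on all of $M$. Then $\tau=a\theta_2$ is continuous on $M$, and it is smooth and closed on $M_C$.

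\begin{lem}\label{lem:primitive}
There is a $C^1$ function $\xi\colon M\to\R$ with $d\xi=\tau$. If $W=I\times\R^{n+1}$ is a component of $M_C$, with $s$ shifted so that $s=\xi|_W$, then $W=\xi^{-1}(I)$.
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The forms $\tau_\epsilon=\chi(a/\epsilon)\,\tau$ are smooth on $M$ and converge uniformly to $\tau$ as $\epsilon\to0$. Their differentials $\epsilon^{-1}\chi'(a/\epsilon)\,da\wedge\tau$ are supported in $\{\epsilon\leq a\leq2\epsilon\}$, so they tend to zero pointwise. They are also uniformly bounded on compact sets, because $|\tau|=a$ and $a=|C|$ is locally Lipschitz. Every smooth loop bounds a smooth disc. By Stokes' theorem and dominated convergence, $\tau$ has integral zero over it, and so $\xi$ exists.

Suppose that $\xi(q)\in I$. Choose $p\in W$ with $\xi(p)=\xi(q)$, and let $c$ be the geodesic from $p$ to $q$. If $c$ were not tangent to $D$ at $p$, then $\theta_2(c')$ would never vanish by Lemma \ref{lem:extend}. Then $\xi\circ c$ would be monotone with nonzero derivative at $p$, which is impossible. Hence $q\in W$ by Proposition \ref{prop:complete}.
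\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pi1}]
Each $\varphi\in G$ preserves $a$ and $D$, so $\varphi^*\tau=\pm\tau$ with a constant sign. Hence $\xi\circ\varphi=\psi(\varphi)\circ\xi$ for a homomorphism $\psi\colon G\to\mathrm{Isom}(\R)$. We claim that there is no sequence $\varphi_k\in G\setminus\{1\}$ with $\psi(\varphi_k)\to\mathrm{id}$. The claim implies that $\psi$ is injective with discrete image. The image contains no reflection since $G$ is torsion free, so $G$ is trivial or $\Z$.

Suppose that such a sequence exists. For large $k$, $\psi(\varphi_k)$ is a translation by $t_k$, where $t_k\to0$. Take a component $W=I\times\R^{n+1}$ of $M_C$ which meets $M_F$, with $s=\xi|_W$. By \eqref{eq:MF}, the curve $E$ lies in no hyperplane through the origin. So a compact interval $J\subset I$ contains points $s_0,\dots,s_n$ for which the $E(s_j)$ form a basis of $\R^{n+1}$.

By Lemma \ref{lem:primitive}, $W\cap\varphi_k^{-1}(W)=(I\cap(I-t_k))\times\R^{n+1}$. This set is connected, so on it $d\varphi_k(e_1)=\pm e_1$ with a constant sign. For large $k$ it contains both $J\times\R^{n+1}$ and the image of $J\times\R^{n+1}$ under $\varphi_k$. Hence on $J\times\R^{n+1}$ the map $\varphi_k^2$ preserves $e_1$, and with it the function $e_1(h)=h_u$. It also preserves the curves orthogonal to $D$, which are those on which $y$ is constant. So there is $b_k\in\R^{n+1}$ such that, for all $s\in J$,
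\[
\varphi_k^2(s,0)=(s+2t_k,b_k),\qquad h_u\big(s+2t_k,\ip{b_k}{E(s+2t_k)}\big)=h_u(s,0).
\]
Fix $s\in J$ and $\delta>0$. Since $h_{uu}>0$, for large $k$ we have
\[
h_u(s+2t_k,-\delta)<h_u(s,0)<h_u(s+2t_k,\delta),
\]
and therefore $|\ip{b_k}{E(s+2t_k)}|<\delta$. Taking $s=s_0,\dots,s_n$ shows that $b_k\to0$. Thus $\varphi_k^2(s_0,0)\to(s_0,0)$. As $G$ acts freely and properly discontinuously, $\varphi_k^2=1$ for large $k$. This contradicts the absence of torsion and proves the claim.
\end{proof}

\end{document}
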